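\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Classification of $q$-weight maps of finite range rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$E_0$-semigroups, $CP$-flows, $q$-pure, random sets}
\subjclass[2020]{Primary 46L55, 46L57}

\begin{document}

\begin{abstract}
Jankowski, Markiewicz and Powers proved that a unital $q$-pure $q$-weight map of index zero over a finite dimensional Hilbert space is cocycle conjugate to one of range rank one, and asked whether this holds in infinite dimensions. We classify, up to cocycle conjugacy, the $E_0$-semigroups induced by all unital $q$-weight maps with finite dimensional range, with no assumption on purity, on the index, or on the dimension of the underlying space. A complete invariant consists of the index and a finite directed graph whose vertices carry germs of vector valued functions. It follows that the reduction to range rank one holds whenever the range is finite dimensional. In general it is false: we construct a continuum of $q$-pure $E_0$-semigroups of type II$_0$, none of which comes from a $q$-weight map of finite range rank.
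\end{abstract}

\maketitle
\begin{center} Introduction \end{center}

An $E_0$-semigroup is a weakly continuous semigroup $\alpha$ of unital normal $*$-endomorphisms of $B(\HH)$, where $\HH$ is separable. A cocycle for $\alpha$ is a strongly continuous family of operators with $C(0)=I$ and $C(t+s)=C(t)\alpha_t(C(s))$. It is local if $C(t)$ commutes with the range of $\alpha_t$. Two $E_0$-semigroups are cocycle conjugate if one is conjugate to a perturbation of the other by a unitary cocycle, or equivalently if their product systems are isomorphic \cite{Arv}. A unit is a strongly continuous semigroup $V$ with $\alpha_t(A)V_t=V_tA$. An $E_0$-semigroup with a unit is called spatial, and it is of type I or II according as its units do or do not generate it. Type II$_0$ means type II with index zero, so that there is one unit up to scalars. Finally, $\alpha$ is $q$-pure if its positive local cocycles of norm one are totally ordered.

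Powers \cite{P} showed how to obtain spatial $E_0$-semigroups from $q$-weight maps over a Hilbert space $K$. The range rank of such a map is the dimension of its range in $B(K)$. The case $K=\mathbb C$ was analyzed in \cite{P2,APP}, and maps of range rank one were studied in \cite{J,JM,JMP1}. Jankowski, Markiewicz and Powers \cite[Theorem 6.7]{JMP} then proved that when $K$ is finite dimensional, every unital $q$-pure $q$-weight map of index zero is cocycle conjugate to one of range rank one. They asked whether the same is true for infinite dimensional $K$.

This paper has two main results. The first, Theorem \ref{main}, classifies the $E_0$-semigroups induced by all unital $q$-weight maps of finite range rank over any $K$. In particular it covers every unital $CP$-flow over a finite dimensional space. To such a map we attach a finite directed graph with a germ at each vertex, which we call its boundary graph. The graph and the index form a complete invariant, and every graph occurs. In index zero, the maps cocycle conjugate to one of range rank one are those whose graph is a single vertex without loops. The theorem of \cite{JMP} follows, with finite range rank in place of $\dim K<\infty$ (Theorem \ref{pure}).

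The second result, Theorem \ref{counter}, answers the question of \cite{JMP} in the negative. For every countable dense subgroup $\Gamma$ of $\mathbb R$ we construct a $q$-pure $E_0$-semigroup of type II$_0$ whose gauge group (the group of unitary local cocycles) is $\mathbb R\times\widehat\Gamma$. The compactness of $\widehat\Gamma$ prevents it from being induced by a map of finite range rank.

Several ideas in Sections 3 to 5 come from \cite{JMP}: the use of the Choi--Effros product, the factorization $\psi^{-1}\vartheta$, the splitting of $\vartheta$ into a singular and a square integrable part, and the construction of corners by enlarging a matrix algebra. We obtain the factorization by a different argument, which allows a center and a normal spine. The resulting picture is analogous to the boundary theory of Markov chains with finitely many exits \cite{Ch}. Section 6 uses Tsirelson's method of building product systems from random sets \cite{T}, developed by Liebscher \cite{L}.

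\section{Boundary weight maps}

Hilbert spaces are separable and inner products are linear in the second variable. We write $\iota$ for an identity map. Between linear maps, $\phi\le\phi'$ means that $\phi'-\phi$ is completely positive.

Let $H=K\otimes L^2(0,\infty)$, let $S_t$ be the right shift, and put $E_t=S_tS_t^*$ and $E_\infty=0$. Define $\Lambda(X)=X\otimes e^{-x}$ for $X\in B(K)$. As an operator, $\Lambda$ stands for $\Lambda(I)$. A boundary weight map is a linear map $\vartheta$ from
\[
\mathfrak A(K)=(I-\Lambda)^{1/2}B(H)(I-\Lambda)^{1/2}
\]
to a von Neumann algebra such that $B\mapsto\vartheta((I-\Lambda)^{1/2}B(I-\Lambda)^{1/2})$ is normal. It is called bounded if it is bounded for the norm of $B(H)$. We write $\vartheta|_t(A)=\vartheta(E_tAE_t)$ for $A\in B(H)$. Then $\vartheta|_t\to\vartheta$ pointwise on $\mathfrak A(K)$ as $t\to0$. Since $\Lambda(X)$ commutes with $E_t$, we have $\vartheta|_r\Lambda\ge\vartheta|_t\Lambda$ when $\vartheta\ge0$ and $r<t$.

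\begin{defn}
A $q$-weight map over $K$ is a completely positive boundary weight map $\omega:\mathfrak A(K)\to B(K)$ such that, for all $t>0$, $\iota+\omega|_t\Lambda$ is invertible and
\[
\pi_t=(\iota+\omega|_t\Lambda)^{-1}\omega|_t
\]
is a normal completely positive contraction. It is unital if $\omega(I-\Lambda)=I$. A $q$-weight map $\omega'$ is a $q$-subordinate of $\omega$, written $\omega'\le_q\omega$, if $\pi_t'\le\pi_t$ for all $t$. We call $\omega$ $q$-pure if its $q$-subordinates are totally ordered.
\end{defn}

The maps $\pi_t$ determine $\omega$ and take values in its range. When two algebras are written as $2\times2$ matrices by means of complementary projections, a map between them is called a Schur map if it preserves each of the four entries.

\begin{defn}
Suppose $\omega$ is a Schur $q$-weight map over $K^1\oplus K^2$ with diagonal entries $\omega^1,\omega^2$. Its $(1,2)$ entry is called a $q$-corner from $\omega^1$ to $\omega^2$. The corner is hyper maximal if $\omega$ is the only Schur $q$-subordinate of $\omega$ with that $(1,2)$ entry.
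\end{defn}

A $CP$-flow over $K$ is a continuous semigroup $\beta$ of normal completely positive contractions of $B(H)$ with $\beta_t(A)S_t=S_tA$. The following results are due to Powers \cite[Section 4]{P}. They are summarized in \cite[Section 2]{JM} and \cite[Section 1]{JMP}.

\begin{thm}\label{powers}
\begin{enumerate}[(i)]
\item The $CP$-flows over $K$ correspond bijectively to the $q$-weight maps over $K$ through the formula
\begin{equation}\label{res}
\int_0^\infty e^{-t}\beta_t(A)\,dt=\bar A+\Lambda(\omega(\bar A)),\qquad \bar A=\int_0^\infty e^{-t}S_tAS_t^*\,dt .
\end{equation}
A boundary weight map is determined by its values on the operators $\bar A$.
\item If $\omega$ is unital then $\beta$ is unital and has a minimal dilation $\beta_t(A)=W^*\alpha_t(WAW^*)W$. We call $\alpha$ the $E_0$-semigroup induced by $\omega$. It has a unit of isometries $U$ with $U_tW=WS_t$. Every $E_0$-semigroup of type II is cocycle conjugate to one of this form.
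\item There is a normal completely positive map $\sigma:B(H)\to B(K)$, the normal spine of $\omega$, such that $\pi_t|_s\to\sigma|_s$ pointwise $\sigma$-strongly as $t\to0$, for each $s>0$. Its Stinespring multiplicity is called the index of $\omega$. For unital $\omega$ this is the index of $\alpha$. A bounded unital $q$-weight map over $\mathbb C$ induces a semigroup of type I.
\item Let $\omega$ be unital, and call a contractive local cocycle with $C(t)U_t=U_t$ a flow cocycle. Substituting $W^*C(t)\alpha_t(WAW^*)W$ for $\beta_t(A)$ in \eqref{res} gives an order isomorphism from the positive flow cocycles onto the $q$-subordinates of $\omega$. It also gives a bijection from the unitary flow cocycles onto the hyper maximal $q$-corners from $\omega$ to $\omega$.
\item Two unital $q$-weight maps joined by a hyper maximal $q$-corner induce cocycle conjugate $E_0$-semigroups.
\end{enumerate}
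\end{thm}

We call two unital $q$-weight maps cocycle conjugate if the induced semigroups are. Powers proved the converse of (v) in index zero. We need the following form of it, valid for any index.

\begin{lem}\label{pointed}
Suppose $\omega^1,\omega^2$ are unital, and an isomorphism of the product systems of $\alpha^1,\alpha^2$ carries $U^1$ to $U^2$. Then there is a hyper maximal $q$-corner from $\omega^1$ to $\omega^2$.
\end{lem}
\begin{proof}
Identify both product systems with $\E$, so that $\HH^i=\E_t\otimes\HH^i$ and $\alpha^i_t(A)=I\otimes A$. The same formula defines an $E_0$-semigroup of $B(\HH^1\oplus\HH^2)$ with unit $U^1\oplus U^2$. It is the minimal dilation of its compression by $W^1\oplus W^2$, which is a Schur $CP$-flow. This gives a $q$-corner.

A $q$-subordinate comes from a cocycle $c_t\otimes I$ with $c_{s+t}=c_s\otimes c_t$. Let $\mathcal F^i_t$ be the smallest closed subspace of $\E_t$ with $W^iH^i\subset\mathcal F_t^i\otimes W^iH^i$. If the corner is unchanged, evaluation on rank one operators gives $(x,c_tx')=(x,x')$ for $x\in\mathcal F^1_t$ and $x'\in\mathcal F^2_t$. This identity extends to the spaces $\mathcal F^i_{t_1}\otimes\dots\otimes\mathcal F^i_{t_n}$ with $\sum t_k=t$. These spaces increase under refinement, and by minimality their union is dense in $\E_t$ for each $i$. Hence $c_t=I$.
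\end{proof}

Fix an ultrafilter $\U$ on $(0,\infty)$ converging to $0$. Limits of maps along $\U$ are taken pointwise $\sigma$-weakly. For a $q$-weight map $\omega$ define
\[
L=\lim_\U\pi_t\Lambda-\sigma\Lambda,\qquad R_s(A)=E_sAE_s+(I-E_s)\Lambda(\pi_s(A)).
\]
The map $L$ need not be normal. Each $R_s$ is a normal completely positive contraction of $B(H)$, and $R_s(A)\to A$ strongly as $s\to0$.

\begin{lem}\label{return}
We have $L\ge0$, $L(I)+\sigma(I)\le I$, and
\begin{equation}\label{ret}
\pi_s=\pi_tR_s\quad(t<s),\qquad\quad \pi_s=\sigma R_s+L\pi_s .
\end{equation}
If $\omega'\le_q\omega$ then $\sigma'\le\sigma$ and $L'\le L$.
\end{lem}
\begin{proof}
For $t<s$ we have $\omega|_tR_s=\omega|_s+(\omega|_t-\omega|_s)\Lambda\pi_s=(\iota+\omega|_t\Lambda)\pi_s$, which is the first identity. The second follows from it and from
\[
\lim_\U\pi_t((I-E_s)\Lambda(X))=L(X)+\sigma((I-E_s)\Lambda(X)).
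\]
Letting $s\to0$ here shows that $L\ge0$ and that $L$ is monotone in $\omega$. Monotonicity of $\sigma$ is clear. Since $(I-E_s)\Lambda+E_s\le I$, the same formula gives $L(I)+\sigma(E_s)\le I$ for every $s$.
\end{proof}

\section{Completely positive and conditionally negative maps}

Let $\A=\bigoplus_aB(Q_a)$ be a finite dimensional $C^*$-algebra with minimal central projections $z_a$. A central element also denotes the operator of multiplication by it. Let $\Tr$ be the unnormalized trace on $B(\bigoplus_aQ_a)$, and put
\[
W_{ab}=\{u\in B(Q_b,Q_a):\Tr u=0\}.
\]
For $a\ne b$ this is all of $B(Q_b,Q_a)$. The Choi form of a hermitian map $\theta:\A\to\A$ is the hermitian form defined on each $B(Q_b,Q_a)$ by
\begin{equation}\label{choi}
c_\theta(\xi\eta^*,\xi'\eta'^*)=(\xi,\theta(\eta\eta'^*)\xi'),\qquad \xi,\xi'\in Q_a,\quad \eta,\eta'\in Q_b .
\end{equation}
We write $c_\theta(u)=c_\theta(u,u)$. Every family of hermitian forms comes from exactly one $\theta$, and by Choi's theorem $\theta\ge0$ if and only if $c_\theta\ge0$.

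We call $\theta$ conditionally negative if $c_\theta\le0$ on every $W_{ab}$. The map $x\mapsto yx+xy^*$ has Choi form $2\re(\overline{\Tr(y^*u)}\,\Tr u)$, and these are all the forms that vanish on every $W_{ab}$. Since a positive form on $W_{ab}$ has a positive extension, $\theta$ is conditionally negative exactly when $\theta(x)=yx+xy^*-\Phi(x)$ with $\Phi\ge0$. The next lemma is essentially \cite[Lemma 3.3]{JMP}.

\begin{lem}\label{inv}
Suppose $\theta$ is conditionally negative and $\theta(1)\ge\epsilon1$ with $\epsilon>0$. Then $\theta$ is invertible and $\theta^{-1}\ge0$. If $\theta'\ge\theta$ is also conditionally negative then $\theta'^{-1}\le\theta^{-1}$.
\end{lem}
\begin{proof}
The Trotter formula shows that $e^{-s\theta}\ge0$ for $s\ge0$. The derivative of $e^{\epsilon s}e^{-s\theta}(1)$ is therefore nonpositive, so $\|e^{-s\theta}\|\le e^{-\epsilon s}$ and $\theta^{-1}=\int_0^\infty e^{-s\theta}ds$. Finally, $\theta^{-1}-\theta'^{-1}=\theta^{-1}(\theta'-\theta)\theta'^{-1}$.
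\end{proof}

We will use three kinds of completely positive maps: maps $j:\A\to B(K)$, boundary weight maps $\vartheta:\mathfrak A(K)\to\A$, and normal maps $\sigma:B(H)\to B(K)$. Let $L^2_+(N)$ be the space of $N$-valued functions with $\int_0^\infty(1-e^{-x})\|f(x)\|^2dx<\infty$. Stinespring's theorem gives
\begin{equation}\label{stine}
\begin{gathered}
j(\eta\eta'^*)=V(\eta)^*V(\eta'),\qquad (\xi,\vartheta(A)\xi')=(F(\xi),(A\otimes I)F(\xi')),\\
\sigma(A)=Y^*(A\otimes I)Y .
\end{gathered}
\end{equation}
Here $V:Q_b\to B(K,K_b)$ is conjugate linear, $F:Q_a\to L^2_+(K\otimes N_a)$ is linear, and $Y:K\to H\otimes D$ is bounded. We take the spaces $K_b$, $N_a$, $D$ to be minimal, meaning that no proper closed subspace will do. They are then unique up to unitary equivalence. By Arveson's Radon--Nikodym theorem \cite{Arv69}, a completely positive map dominated by $j$, $\vartheta$ or $\sigma$ is obtained by inserting in \eqref{stine} unique positive contractions on the spaces $K_b$, $N_a$ or $D$.

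Define linear maps $G:B(Q_b,Q_a)\to L^2_+(K_b\otimes N_a)$ by $G(\xi\eta^*)=(V(\eta)\otimes I)F(\xi)$. Then \eqref{choi} gives
\begin{equation}\label{G}
c_{\vartheta|_t\Lambda j}(u)=\int_t^\infty e^{-x}\|G(u)(x)\|^2dx .
\end{equation}
We write $\|f\|_\Lambda^2=\int_0^\infty e^{-x}\|f(x)\|^2dx$. A function in $L^2_+$ lies in $L^2$ exactly when this is finite.

\section{The structure of $q$-weight maps of finite range rank}

We first describe data from which $q$-weight maps can be built, and then show that all maps of finite range rank arise in this way.

\begin{defn}
A presentation over $K$ is a tuple $(\A,j,\sigma,\vartheta,\psi)$. Here $\A$ is a finite dimensional $C^*$-algebra, possibly zero, the maps $j,\sigma,\vartheta$ are as in \eqref{stine}, and $\psi:\A\to\A$ is hermitian. With $\psi_t=\psi+\vartheta|_t\Lambda j$ for $0<t\le\infty$, we require the following.
\begin{enumerate}
\item[(P1)] $j(1)+\sigma(I)\le I$, and $\sigma(I-E_t)\le\delta_t\sigma(I)$ for some numbers $\delta_t$ tending to $0$ as $t\to0$.
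\item[(P2)] Every $\psi_t$ is conditionally negative.
\item[(P3)] $\psi_t(1)\ge\vartheta|_t(I)$ for every $t$.
\item[(P4)] Every $z_a\vartheta$ is unbounded.
\end{enumerate}
\end{defn}

By (P1) we have $I-\Lambda j(1)\ge I-\Lambda+\Lambda\sigma(I)$. By (P3), applied at $r<t$,
\[
\psi_t(1)\ge\vartheta|_t(I)+(\vartheta|_r-\vartheta|_t)(I-\Lambda j(1)).
\]
Hence the increasing limit $\rho_t=\lim_{r\to0}(\vartheta|_r-\vartheta|_t)\Lambda\sigma$ exists in norm. It is normal, $\|\rho_t\|\to0$ as $t\to0$, and
\begin{equation}\label{ineq}
\psi_t(1)\ge\vartheta|_t(I)+(\vartheta-\vartheta|_t)(I-\Lambda)+\rho_t(I).
\end{equation}
For each $a$ choose $u_a\in B(Q_a)$ of trace one, and put
\[
g_a=G(u_a),\qquad w_a(t)=\int_t^\infty e^{-x}\|g_a(x)\|^2dx,\qquad w_t=\sum_aw_a(t)z_a .
\]

\begin{lem}\label{growth}
In a presentation, $G(u)-\Tr(u)g_a\in L^2$ for all $u\in B(Q_b,Q_a)$, while $g_a\notin L^2$ and $F(\xi)\notin L^2$ for $\xi\neq0$. Each $\psi_t$ has a completely positive inverse. As $t\to0$ we have $w_t\psi_t^{-1}\to\iota$ and $\psi_t^{-1}\to0$. The map $\vartheta$ is onto $\A$.
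\end{lem}
\begin{proof}
By (P2) and \eqref{G}, $\|G(u)\|_\Lambda^2\le-c_\psi(u)$ on $W_{ab}$. This gives the first assertion. Expanding the square in \eqref{G} and using the Schwarz inequality, we find
\begin{equation}\label{expand}
\psi_t(x)=w_tx+y_tx+xy_t^*+\theta_t(x),\qquad \|z_ay_t\|\le C\,w_a(t)^{1/2},\quad\|\theta_t\|\le C,
\end{equation}
with $C$ independent of $t$. By (P3) and (P4), $z_a\psi_t(1)$ is unbounded, so $w_a(t)\to\infty$ and $g_a\notin L^2$. If $0\neq\xi\in Q_a$ then $(V(\xi)\otimes I)F(\xi)=G(\xi\xi^*)\notin L^2$, so $F(\xi)\notin L^2$.

In particular $\vartheta(I-\Lambda)$ is invertible. It is at most $\psi_t(1)$ by \eqref{ineq}, so Lemma \ref{inv} applies to $\psi_t$. Finally, \eqref{expand} gives $\psi_t(w_t^{-1}x)\to x$, and hence also $\vartheta|_t\Lambda j(w_t^{-1}x)\to x$. The remaining assertions follow.
\end{proof}

\begin{thm}\label{synth}
Suppose $(\A,j,\sigma,\vartheta,\psi)$ is a presentation. Put $\tau_t=\sigma+j\psi_t^{-1}\rho_t$, $\tau=\tau_\infty$ and $M_t=(\tau_t-\tau_t|_t)\Lambda$. Then $\|\tau\Lambda\|<1$, $\|M_t\|<1$, and the following hold.
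\begin{enumerate}[(i)]
\item The map $\omega=(\iota-\tau\Lambda)^{-1}(j\psi^{-1}\vartheta+\tau)$ is a $q$-weight map, and
\begin{equation}\label{series}
\pi_t=\sum_{n\ge0}M_t^n\,(j\psi_t^{-1}\vartheta|_t+\tau_t|_t).
\end{equation}
Equivalently, $\pi_t$ is the unique solution of the equation
\begin{equation}\label{fix}
\pi_t=\sigma R_t+j\psi_t^{-1}(\vartheta|_t+\rho_tR_t),
\end{equation}
in which $R_t$ is formed from $\pi_t$.
\item $\omega$ is unital if and only if $j(1)+\sigma(I)=I$ and $\psi(1)=\vartheta(I-\Lambda)+\rho_\infty(I)$.
\item The normal spine of $\omega$ is $\sigma$, and $L=j\kappa$ for a completely positive contraction $\kappa:B(K)\to\A$ with $\kappa j=\iota$ and $\kappa\sigma=0$. As $t\to0$,
\begin{equation}\label{recover}
w_t\kappa\pi_t\to\vartheta\ \text{ pointwise on }\mathfrak A(K),\qquad w_t(\iota-\kappa\pi_t\Lambda j)\to\psi .
\end{equation}
\end{enumerate}
\end{thm}
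\begin{proof}
By \eqref{ineq} and (P1),
\begin{equation}\label{contr}
j\psi_t^{-1}\vartheta|_t(I)+\tau_t(I)\le j(1)+\sigma(I)\le I .
\end{equation}
The inequality $\sigma(I-E_r)\le\delta_r\sigma(I)$ passes to $\rho_t$ and $\tau_t$. Choose $r$ with $\delta_r<1$. Since $\Lambda\le e^{-r}I+(1-e^{-r})(I-E_r)$, we get $\|M_t\|\le\|\tau_t\Lambda\|<1$.

The map $B_t=\iota+j\psi^{-1}\vartheta|_t\Lambda$ has inverse $\iota-j\psi_t^{-1}\vartheta|_t\Lambda$, and $B_tj\psi_t^{-1}=j\psi^{-1}$. Hence $B_t\tau_t=\tau$, and
\[
(\iota-\tau\Lambda)(\iota+\omega|_t\Lambda)=B_t(\iota-M_t),\qquad
(\iota-\tau\Lambda)\omega|_t=B_t(j\psi_t^{-1}\vartheta|_t+\tau_t|_t).
\]
This proves \eqref{series}, so $\pi_t$ is normal and completely positive. By \eqref{contr} we have $(j\psi_t^{-1}\vartheta|_t+\tau_t|_t)(I)\le(\iota-M_t)(I)$, so $\pi_t(I)\le I$. Since $\tau_tR_t=\tau_t|_t+M_t\pi_t$, equations \eqref{series} and \eqref{fix} are equivalent.

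The equation $\omega(I-\Lambda)=I$ is equivalent to $\sigma(I)+j\psi^{-1}(\vartheta(I-\Lambda)+\rho_\infty(I))=I$. The map $j$ is injective because $\psi_t^{-1}\vartheta|_t\Lambda j=\iota-\psi_t^{-1}\psi\to\iota$. So (ii) follows from (P1) and from \eqref{ineq} at $t=\infty$.

For (iii) put $\kappa=\lim_\U\psi_t^{-1}\vartheta|_t\Lambda$. It is a contraction by (P3), and we have just seen that $\kappa j=\iota$. Also $\kappa\sigma=0$, since $\vartheta|_t\Lambda\sigma\le\rho_\infty$ and $\psi_t^{-1}\to0$. Letting $t\to0$ in \eqref{fix} identifies the normal spine and $L$. Applying $\kappa$ to \eqref{fix} gives
\[
\kappa\pi_t=\psi_t^{-1}(\vartheta|_t+\rho_tR_t),\qquad \iota-\kappa\pi_t\Lambda j=\psi_t^{-1}(\psi-\rho_tR_t\Lambda j),
\]
and \eqref{recover} follows from Lemma \ref{growth}.
\end{proof}

A corner between maps of finite range rank need not have finite dimensional range, so we work with a slightly larger class.

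\begin{defn}
A $q$-weight map is of finite type if the following hold.
\begin{enumerate}[(a)]
\item $\sigma(I-E_t)\le\delta_t\sigma(I)$ for some numbers $\delta_t$ tending to $0$ as $t\to0$.
\item $L\sigma=0$.
\item $L=j\kappa$, where $\A$ is a finite dimensional $C^*$-algebra and $j:\A\to B(K)$, $\kappa:B(K)\to\A$ are completely positive contractions with $\kappa j=\iota$.
\end{enumerate}
\end{defn}

\begin{lem}\label{ftype}
A $q$-weight map of finite range rank is of finite type. So is a Schur $q$-weight map whose diagonal entries have finite range rank.
\end{lem}
\begin{proof}
We first show that (c) holds if (b) holds and the fixed point space of $L$ is finite dimensional. By (b) and \eqref{ret}, $L\pi_s\Lambda(X)$ is fixed by $L$. It equals $\pi_s\Lambda(X)-\sigma R_s\Lambda(X)$, which tends to $L(X)$ along $\U$. Thus $L$ is a completely positive contractive idempotent of finite rank. By the theorem of Choi and Effros \cite[Theorem 3.1]{CE}, applied after adjoining a unit, its range is a $C^*$-algebra $\A$ under the product $L(XY)$, with the same matrix order and norm. This gives (c).

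Suppose $\omega$ has finite range rank. Then $\pi_t$, $\sigma$ and $L$ take values in one finite dimensional space. The operator $\sigma(I)$ is an order unit for the range of $\sigma$, and $\sigma(I-E_t)\to0$ in any norm on that range. This gives (a). Evaluating the second identity of \eqref{ret} at $E_r$ and letting $s\to0$ gives $L\sigma(E_r)=0$. Letting $r\to0$ gives (b), and (c) follows.

In the Schur case, (a) and the equation $L\sigma(I)=0$ involve only the diagonal entries. It remains to bound the dimension of the space $\mathcal X$ of fixed points of $L$ in the $(1,2)$ entry. On a finite dimensional $C^*$-algebra, $\iota$ is dominated by a multiple of $\Tr(\cdot)1$. So by (c) for the diagonal entries there is a positive functional $\phi$ on $B(K^1\oplus K^2)$ with $L^i\le\phi(\cdot)I$ on $B(K^i)$ for $i=1,2$. For $X_1,\dots,X_n\in\mathcal X$ the Schwarz inequality gives
\[
[X_i^*X_k]\le[L(X_i^*X_k)]\le[\phi(X_i^*X_k)I].
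\]
Hence $\phi(X^*X')$ is an inner product on $\mathcal X$. If the $X_i$ are orthonormal for it, then $\|\sum X_iX_i^*\|=\|[X_i^*X_k]\|\le1$. The Schwarz inequality for $X_i^*$ gives $1\le\|\phi\|\|X_i\|^2\le\|\phi\|\,\phi(X_iX_i^*)$. Summing over $i$ yields $n\le\|\phi\|^2$.
\end{proof}

\begin{thm}\label{anal}
Suppose $\omega$ is of finite type. Then $\omega$ arises as in Theorem \ref{synth} from a presentation $(\A,j,\sigma,\vartheta,\psi)$, where $\A$ and $j$ are those of condition (c).
\end{thm}
\begin{proof}
Since $\kappa j=\iota$ we have $\kappa(I)=1$ and $j(1)=L(I)$, so (P1) holds by Lemma \ref{return}. Put $\beta_t=\kappa\pi_t$. By \eqref{ret},
\begin{equation}\label{beta}
\pi_t=\sigma R_t+j\beta_t .
\end{equation}
As $j$ is injective, it follows that $\beta_t$ is normal, that $\beta_t(E_r)\to0$ as $t\to0$, and that $\beta_t\Lambda j\to\iota$ along $\U$.

Since $\|\beta_t\Lambda j\|\le e^{-t}$, there are positive invertible central elements $v_t$ with $\|z_av_t(\iota-\beta_t\Lambda j)\|=1$ for every $a$. Then
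\[
v_t\beta_t(I-\Lambda+\Lambda\sigma(I))\le v_t\beta_t(I-\Lambda j(1))\le v_t(\iota-\beta_t\Lambda j)(1)\le1 .
\]
Therefore the following limits in $t$ exist:
\[
\psi=\lim_\U v_t(\iota-\beta_t\Lambda j),\qquad \vartheta_s=\lim_\U v_t\beta_t|_s,\qquad \Xi_s=\lim_\U v_t(\beta_t-\beta_t|_s)\Lambda\sigma .
\]
We have $\|z_a\psi\|=1$. The maps $\vartheta_s$ and $\Xi_s$ are completely positive, with $\|\Xi_s\|\le1$ and $\Xi_s(I-E_r)\le\delta_r\Xi_s(I)$. The formula
\[
\psi_s:=\psi+\vartheta_s\Lambda j=\lim_\U v_t\bigl(\iota-(\beta_t-\beta_t|_s)\Lambda j\bigr)
\]
shows that $\psi_s$ is conditionally negative and that $\psi_s(1)\ge\vartheta_s(I)$. By \eqref{ret} and \eqref{beta}, for $t<s$,
\[
\beta_s=\beta_t|_s+(\beta_t-\beta_t|_s)\Lambda(\sigma R_s+j\beta_s).
\]
Collecting the terms ending in $\beta_s$, multiplying by $v_t$ and taking the limit, we obtain
\begin{equation}\label{key}
\psi_s\beta_s=\vartheta_s+\Xi_sR_s .
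\end{equation}

In particular $\vartheta_s$ is dominated by a normal map, so it is normal. We have $\vartheta_r|_s=\vartheta_s$ for $r<s$, and $\vartheta_s(I-\Lambda)$ increases to a finite limit as $s\to0$. By the Schwarz inequality the maps $B\mapsto\vartheta_s((I-\Lambda)^{1/2}B(I-\Lambda)^{1/2})$ are then Cauchy in norm. Their limit defines a boundary weight map $\vartheta$ with $\vartheta|_s=\vartheta_s$. Thus (P2) and (P3) hold.

Suppose $z_a\vartheta$ is bounded. Then $z_a\psi_s$ is bounded in $s$. For $s<r$ we have $E_r\le R_s(E_r)\le E_r+I-E_s$, so \eqref{key} gives
\[
z_a\vartheta(E_r)+z_a\Xi_s(E_r)\le z_a\psi_s\beta_s(E_r)\to0\qquad(s\to0).
\]
Hence $z_a\vartheta=0$. Now $z_a\Xi_s$ is independent of $s$ and vanishes on every $E_r$, so it is zero by the bound on $\Xi_s(I-E_r)$. Then \eqref{key} gives $z_a\psi\beta_s=0$. Composing with $\Lambda j$ and passing to the limit gives $z_a\psi=0$, a contradiction. So (P4) holds, and we have a presentation.

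By construction $\Xi_s=\rho_s+\zeta$, where $\zeta=\lim_{s\to0}\Xi_s\ge0$. By \eqref{key} and Lemma \ref{growth}, $w_s\beta_s(E_r)\to\vartheta(E_r)+\zeta(E_r)$. On the other hand $v_s\beta_s(E_r)\to\vartheta(E_r)$ along $\U$. So $z_a\zeta(E_r)$ is a scalar multiple of $z_a\vartheta(E_r)$, with a scalar independent of $r$. Since $\zeta$ is bounded and $z_a\vartheta$ is not, the scalar is zero. Thus $\zeta(E_r)=0$ for all $r$, and $\zeta(I-E_r)\le\delta_r\zeta(I)$ gives $\zeta=0$.

Equations \eqref{beta} and \eqref{key} now say that $\pi_s$ solves \eqref{fix}. Hence $\omega$ is the map defined by the presentation.
\end{proof}

\section{The boundary graph}

A presentation is essentially unique. Given two presentations of $\omega$, we have $j\kappa=L=j'\kappa'$. So $\kappa'j$ and $\kappa j'$ are mutually inverse completely positive contractions, and hence $*$-isomorphisms. After identifying $\A$ with $\A'$ we have $j=j'$ and $\kappa=\kappa'$. Then \eqref{recover} shows that $(\vartheta',\psi')=(\lambda\vartheta,\lambda\psi)$ for a positive invertible central element $\lambda$. Conversely, such a rescaling does not change $\omega$.

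By (P2) and \eqref{G}, the form
\[
\Delta(u)=-c_\psi(u)-\|G(u)\|_\Lambda^2
\]
is positive on each $W_{ab}$, and
\begin{equation}\label{delta}
-c_{\psi_t}(u)=\Delta(u)+\int_0^te^{-x}\|G(u)(x)\|^2dx,\qquad u\in W_{ab}.
\end{equation}

\begin{defn}
A germ is a triple $(K_0,N,g)$, where $K_0$ and $N$ are Hilbert spaces and $g\in L^2_+(K_0\otimes N)$ is not in $L^2$. Two germs are equivalent if there are unitaries $u:K_0\to K_0'$, $v:N\to N'$ and a number $\lambda>0$ with
\[
g'-\lambda(u\otimes v)g\in L^2 .
\]
A boundary graph is a finite directed graph with an equivalence class of germs attached to each vertex. Loops, multiple edges and the empty graph are allowed. Isomorphisms must preserve the classes of germs.

The boundary graph of a $q$-weight map of finite type has one vertex for each summand $B(Q_a)$ of $\A$. The germ at $a$ is $(K_a,N_a,g_a)$, and the number $d_{ab}$ of edges from $a$ to $b$ is the rank of $\Delta$ on $W_{ab}$.
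\end{defn}

By Lemma \ref{growth} and the remarks above, the boundary graph depends only on $\omega$, up to isomorphism.

\begin{thm}\label{real}
Every pair consisting of a boundary graph and an index $n\in\{0,1,\dots,\infty\}$, except the empty graph with $n=0$, comes from a unital $q$-weight map of finite range rank. The space $K$ can be taken finite dimensional if and only if all the $K_a$ are. For one vertex, no loops and $n=0$, the map can be taken of range rank one.
\end{thm}
\begin{proof}
First let $n=0$. After changing $g_a$ on $(1,\infty)$, we may assume that its values do not lie almost everywhere in $K_a\otimes N'$ for any proper closed subspace $N'$ of $N_a$. Take $Q_a=\mathbb C^q$, with $q$ so large that $d_{ab}\le\dim W_{ab}$, and put
\[
K=\bigoplus_aQ_a\otimes K_a,\qquad j(x)=\bigoplus_ax_a\otimes I,\qquad F(\xi)=\xi\otimes g_a,\qquad\sigma=0 .
\]
Then $G(u)=\Tr(u)g_a$. Choose $\Phi\ge0$ whose Choi form has rank $d_{ab}$ on $W_{ab}$, and let $\psi(x)=yx+xy-\Phi(x)$ with $2y=\vartheta(I-\Lambda)+\Phi(1)$. This presents a unital map $\omega_0=j\psi^{-1}\vartheta$ with the given graph. For one vertex and no loops we can take $q=1$, and then the range is $\mathbb CI$.

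For $n\ge1$, take $K=\mathbb C$, $\A=0$, and for $\sigma$ a normal state whose density has rank $n$. This presents a bounded unital map $\nu_n$ with empty graph and index $n$. The Schur map $\omega_0\oplus\nu_n$ with zero corner is presented by the direct sum of the two presentations. It has the graph of $\omega_0$ and index $n$. Finally, $\dim K_a\le\dim Q_a\dim K$ in any presentation.
\end{proof}

The next lemma supplies the subordinates that we need.

\begin{lem}\label{modify}
Suppose $(\A,j,\sigma,\vartheta,\psi)$ presents a unital map $\omega$. Suppose $(\A,j',\sigma',\vartheta',\psi')$ satisfies (P2), (P4) and
\[
0\le j'\le j,\qquad \tfrac12\sigma\le\sigma'\le\sigma,\qquad0\le\vartheta'\le\vartheta,\qquad\psi'_t\ge\psi_t\quad(0<t\le\infty).
\]
Then it presents a $q$-subordinate $\omega'$ of $\omega$, and $\omega'=\omega$ only if the two tuples are equal.
\end{lem}
\begin{proof}
Conditions (P1) and (P3) are inherited. We have $\rho'_t\le\rho_t$, and $\psi_t'^{-1}\le\psi_t^{-1}$ by Lemma \ref{inv}. So \eqref{series} gives $\pi_t'\le\pi_t$. If $\omega'$ is unital, Theorem \ref{synth}(ii) gives $j'(1)+\sigma'(I)=I$ and
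\[
\psi'(1)=\vartheta'(I-\Lambda)+\rho'_\infty(I)\le\vartheta(I-\Lambda)+\rho_\infty(I)=\psi(1)\le\psi'(1).
\]
Hence the completely positive maps $j-j'$, $\sigma-\sigma'$, $\vartheta-\vartheta'$ and $\psi'-\psi$ all vanish.
\end{proof}

\section{Cocycle conjugacy}

Let $P_1,P_2$ be the projections of $K=K^1\oplus K^2$ onto its summands. Call a presentation over $K$ a Schur presentation if $j,\sigma,\vartheta,\psi$ are Schur maps for some pair of complementary projections $p_1,p_2\in\A$. The map $\omega$ it presents is then a Schur map, and each entry of $\omega$ depends only on the corresponding entries of the data. The $(i,i)$ entries form a presentation of $\omega^i$ with algebra $p_i\A p_i$. Here (P4) holds because $F(\xi)\notin L^2$ for all $\xi\ne0$.

Write $u_{ik}=p_iup_k$. By \eqref{choi}, a hermitian map of $\A$ is a Schur map exactly when its Choi form depends only on $u_{11}$ and $u_{22}$. Its $(i,k)$ entry then corresponds to the pairing of $u_{ii}$ with $u_{kk}$. In a Schur presentation $V(\eta)=V(\eta)P_i$ for $\eta\in p_iQ_b$, and $F(\xi)$ has values in $K^i\otimes N_a$ for $\xi\in p_iQ_a$. So $G(u)$ and $\Delta(u)$ also depend only on $u_{11}$ and $u_{22}$.

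\begin{lem}\label{schur}
A Schur $q$-weight map whose diagonal entries have finite range rank has a Schur presentation.
\end{lem}
\begin{proof}
Take the presentation given by Lemma \ref{ftype} and Theorem \ref{anal}. The maps $\pi_t$, $\sigma$ and $L$ are Schur maps. The elements $p_i=\kappa(P_i)$ are positive with sum $1$, and their Choi--Effros product is $p_1p_2=\kappa(L(P_1)L(P_2))=0$. So they are projections, $P_i$ lies in the multiplicative domain of $\kappa$, and $\kappa$ is a Schur map. Then $j(p_ixp_k)=L(P_ij(x)P_k)=P_ij(x)P_k$. By \eqref{recover}, $\vartheta$ and $\psi$ are Schur maps too.
\end{proof}

\begin{thm}\label{nec}
Suppose $\omega^1,\omega^2$ are unital $q$-weight maps of finite range rank joined by a hyper maximal $q$-corner. Then they have the same index and isomorphic boundary graphs.
\end{thm}
\begin{proof}
Let $\omega$ be the Schur map containing the corner, and take a Schur presentation of it. By symmetry it is enough to show that $\omega^1$ has the graph and index of $\omega$. Hyper maximality implies that a modification as in Lemma \ref{modify} which alters only $(2,2)$ entries must be trivial. We apply this four times.

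\emph{Vertices.} If $p_1z_a=0$, then $\psi'=\psi+z_a$ is a nontrivial modification of this kind. So $p_1Q_a\ne0$ for every $a$, and $\omega^1$ has the same vertices as $\omega$. We choose $u_a\in p_1B(Q_a)p_1$, so that the same functions $g_a$ serve for both maps.

\emph{Germs.} The minimal spaces for $\omega^1$ are subspaces of $K_b$ and $N_a$. Let $e_b$ and $f_a$ be the projections onto them. Define $j',\vartheta'$ by $V'(\eta)=e_bV(\eta)$ and $F'(\xi)=(I\otimes f_a)F(\xi)$. This changes nothing for $\eta,\xi$ in the range of $p_1$, so (P4) holds and only $(2,2)$ entries are altered. We have $G'(u)=(e_b\otimes f_a)G(u)$ and $(e_a\otimes f_a)g_a=g_a$. Hence $G(u)-G'(u)$ lies in $L^2$ for every $u$, and it depends only on $u_{22}$. Define $\psi'$ by $c_{\psi'}(u)=c_\psi(u)+\|G(u)-G'(u)\|_\Lambda^2$. Then
\[
c_{\psi'_t}(u)-c_{\psi_t}(u)=\int_0^te^{-x}\|(G(u)-G'(u))(x)\|^2dx .
\]
This is nonnegative, and by \eqref{delta} it is at most $-c_{\psi_t}(u)$ on $W_{ab}$. So Lemma \ref{modify} applies, and we conclude that $j'=j$ and $\vartheta'=\vartheta$. By minimality $e_b=I$ and $f_a=I$. Thus the germs agree.

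\emph{Edges.} The form $\Delta$ for $\omega^1$ is the restriction of $\Delta$ to $W^1_{ab}=\{u\in W_{ab}:u=u_{11}\}$. If this restriction has smaller rank, there is a nonzero linear functional $\ell$ on $W_{ab}$ which vanishes on $W^1_{ab}$ and satisfies $|\ell|^2\le\Delta$. It vanishes on the off-diagonal entries because $\Delta$ does. If $a=b$, extend it by $\ell(u_a)=0$. Then $\ell(u)$ depends only on $u_{22}$. By \eqref{delta}, adding $|\ell|^2$ to $c_\psi$ on $B(Q_b,Q_a)$ is a nontrivial modification of the forbidden kind. So the ranks agree.

\emph{Index.} Let $e$ be the projection of $D$ onto the minimal space for $\sigma^1$. The modification $\sigma'(A)=\frac12Y^*(A\otimes(I+e))Y$ alters only the $(2,2)$ entry. Hence $e=I$.
\end{proof}

\begin{thm}\label{suff}
Suppose $\omega^1,\omega^2$ are unital $q$-weight maps of finite range rank with the same index and isomorphic boundary graphs. Then there is a hyper maximal $q$-corner from $\omega^1$ to $\omega^2$.
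\end{thm}
\begin{proof}
Take presentations of both maps. After rescaling and making unitary identifications, they have the same vertices, the same spaces $K_a,N_a,D$ and the same numbers $d_{ab}$. Moreover, with common functions $g_a$,
\[
G^i(u)=\Tr(u)g_a+h^i(u),\qquad h^i(u)\in L^2 .
\]
Choose linear maps $r^i:B(Q^i_b,Q^i_a)\to\mathbb C^{d_{ab}}$ with $\Delta^i(u)=\|r^i(u)\|^2$ on $W^i_{ab}$. They map $W^i_{ab}$ onto $\mathbb C^{d_{ab}}$. By Section 2 there are $y^i\in\A^i$ with
\begin{equation}\label{link}
c_{\psi^i}(u)=2\re\bigl(\overline{\Tr(y^{i*}u)}\,\Tr u\bigr)-\|h^i(u)\|_\Lambda^2-\|r^i(u)\|^2 .
\end{equation}

Let $Q_a=Q_a^1\oplus Q_a^2$. Define Schur maps $j,\vartheta,\sigma$ over $K^1\oplus K^2$ by \eqref{stine}, with
\[
V(\eta^1\oplus\eta^2)=V^1(\eta^1)P_1+V^2(\eta^2)P_2,\quad F(\xi^1\oplus\xi^2)=F^1(\xi^1)\oplus F^2(\xi^2),\quad Y=Y^1\oplus Y^2 .
\]
Define the Schur map $\psi$ by formula \eqref{link} without superscripts, where
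\[
y=y^1\oplus y^2,\qquad h(u)=h^1(u_{11})+h^2(u_{22}),\qquad r(u)=r^1(u_{11})+r^2(u_{22}).
\]
Since $G(u)=\Tr(u)g_a+h(u)$, condition (P2) holds and $\Delta(u)=\|r(u)\|^2$. The other conditions follow from those for the diagonal entries. We obtain a Schur $q$-weight map $\omega$ with diagonal entries $\omega^1,\omega^2$.

We observe that a completely positive map which is dominated by $j$, $\vartheta$ or $\sigma$ and has zero $(1,2)$ entry must be zero. For $j$, such a map is given by operators $T_b$ on $K_b$ with $V^1(\eta^1)^*T_bV^2(\eta^2)=0$, and $T_b=0$ because $K_b$ is minimal for both $V^1$ and $V^2$. For $\vartheta$ and $\sigma$ the same argument applies after evaluating on rank one operators.

Now let $\omega'\le_q\omega$ be a Schur map with the same corner. Then $\pi_t'$ and $\pi_t$ have the same off-diagonal entries. The observation, applied to $\sigma-\sigma'$ and to $j-L'j=(L-L')j$, gives $\sigma'=\sigma$ and $L'j=j$. So $L'(I)\ge j(1)=L(I)$, and $L'=L$. Thus $\omega'$ is of finite type, and by Theorem \ref{anal} it has a presentation $(\A,j,\sigma,\vartheta',\psi')$ with the same $\kappa$.

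By \eqref{recover}, $w_t\kappa\pi_t\to\vartheta$ and $w'_t\kappa\pi'_t\to\vartheta'$. Both limits are Schur maps onto $\A$, so the $(1,2)$ entries of $z_a\vartheta$ and $z_a\vartheta'$ are nonzero. Comparing these entries shows that $w'_a(t)/w_a(t)$ has a limit in $(0,\infty)$. Rescale $(\vartheta',\psi')$ so that the limit is $1$. Then $\vartheta-\vartheta'\ge0$ has zero $(1,2)$ entry, so $\vartheta'=\vartheta$. By \eqref{recover} again,
\[
\theta:=\psi'-\psi=\lim_{t\to0}w_t\kappa(\pi_t-\pi'_t)\Lambda j
\]
is a completely positive Schur map with zero off-diagonal entries. Since $\Delta'=\Delta-c_\theta$ is positive,
\[
c_\theta(u_{11})+c_\theta(u_{22})=c_\theta(u)\le\|r(u)\|^2,\qquad u\in W_{ab}.
\]
Given either one of $u_{11},u_{22}$, we can choose the other so that $\Tr u=0$ and $r(u)=0$. Hence $\theta=0$ and $\omega'=\omega$.
\end{proof}

We can now prove the classification theorem. For positive index one further step is needed, since in general an isomorphism of product systems cannot be adjusted to match two given units \cite{T2}.

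\begin{thm}\label{main}
Suppose $\omega^1$ and $\omega^2$ are unital $q$-weight maps of finite range rank over separable Hilbert spaces. They induce cocycle conjugate $E_0$-semigroups if and only if they have the same index and isomorphic boundary graphs.
\end{thm}
\begin{proof}
Sufficiency follows from Theorems \ref{suff} and \ref{powers}(v). For necessity, by Lemma \ref{pointed} and Theorem \ref{nec}, it is enough to show that the automorphisms of the product system of $\omega^1$ act transitively on its normalized units. By the sufficiency just proved, we may take $\omega^1$ to be one of the maps $\omega_0$, $\nu_n$, $\omega_0\oplus\nu_n$ of Theorem \ref{real}.

Transitivity is trivial in index zero and is known for type I \cite{Arv}. This covers $\omega_0$ and $\nu_n$. By \eqref{res}, the $CP$-flow of $\omega_0\oplus\nu_n$ has corner $A\mapsto S_tAS_t^*$. It is therefore the Powers sum of the two flows, and its product system is the spatial product of theirs \cite{S,BM}. A spatial product with a factor of type I is the full tensor product \cite[Section 5]{L2}. Every unit of a tensor product is a tensor product of units \cite{Arv}, so transitivity follows from the first two cases.
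\end{proof}

A unital map of index zero and range rank one has $\A=\mathbb C$, so its graph is one vertex without loops. Theorem \ref{main} thus classifies all such maps by their germs. For $q$-pure maps this is the criterion of \cite[Theorem 2.6]{JMP}, proved in \cite{JMP1} for finite dimensional $K$.

\begin{thm}\label{pure}
Suppose $\omega$ is a unital $q$-pure $q$-weight map of finite range rank over a separable Hilbert space. Then $\omega$ is cocycle conjugate to a unital $q$-weight map of range rank one. If $\omega$ has index zero, that map is $q$-pure and has index zero.
\end{thm}
\begin{proof}
If the graph of $\omega$ is empty then $\omega$ is cocycle conjugate to some $\nu_n$. So assume $\A\ne0$. Consider two modifications as in Lemma \ref{modify} which leave $j$ and $\vartheta$ fixed. If $\omega''\le_q\omega'$, then $\sigma''\le\sigma'$ and $L''\le L'$. Since $L''(I)=j(1)=L'(I)$ we get $\kappa''=\kappa'$, and \eqref{recover} gives $\psi''\ge\psi'$.

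If $\sigma\ne0$, the pairs $(\frac12\sigma,\psi)$ and $(\sigma,\psi+\iota)$ therefore give incomparable $q$-subordinates. So do $\psi+z_a$ and $\psi+z_b$ if $a\ne b$. If there is a loop at $a$, choose a functional $\ell$ on $B(Q_a)$ which is nonzero on $W_{aa}$ and satisfies $|\ell|^2\le\Delta$ there. The forms $c_\psi+|\ell|^2$ and $c_\psi+|\Tr|^2$ give incomparable $q$-subordinates. Hence $\omega$ has index zero, one vertex and no loops, and Theorems \ref{real} and \ref{main} apply.

In index zero the flow cocycles are the contractive local cocycles that fix every unit. So by Theorem \ref{powers}(iv), cocycle conjugacy preserves $q$-purity.
\end{proof}

\section{The case of infinite range rank}

We now show that Theorem \ref{pure} fails without the hypothesis on the range. Let $\Gamma$ be a countable dense subgroup of $\mathbb R$ and let $\Gamma_+=\Gamma\cap[0,\infty)$. We will build random Cantor sets which carry an additive mass with values in $\Gamma_+$.

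By a theorem of Elliott \cite{El}, $\Gamma_+$ is the union of an increasing sequence of free commutative monoids with finite bases $T_0,T_1,\dots$. We regard the $T_n$ as disjoint sets, and call $v\in T_n$ a type of level $n$. Write each $v\in T_n$ as a sum $v_1+\dots+v_{k(v)}$ of elements of $T_{n+1}$ in a fixed order, and call these its children. By density each positive element of $\Gamma$ is a sum of two positive elements. So after passing to a subsequence we have $k(v)\ge2$ for all $v$. For the dyadic rationals one can take $T_n=\{2^{-n}\}$.

Let $k_n=\max_{v\in T_n}k(v)$ and $\epsilon_n=2^{-n}/(k_0\cdots k_n)$. Choose pairwise disjoint nondegenerate intervals $J_v\subset(\epsilon_{n+1},\epsilon_n)$ for $v\in T_n$.

A \emph{cluster} of type $v$ is the following random set. In the ordered tree of descendants of $v$, place a gap between each two consecutive children of each node. The lengths of the gaps are independent, and are uniform on $J_{v'}$ for a node of type $v'$. The gaps of level $n$ have total length at most $2^{-n}$. Lay the gaps out as open intervals, each starting at the sum of the lengths of those preceding it. Remove them from $[0,l]$, where $l$ is their total length. What remains is an infinite compact Lebesgue null set of diameter at most $2$. It consists of independent clusters of types $v_1,\dots,v_{k(v)}$, separated by $k(v)-1$ gaps.

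Let $X$ be the space of compact subsets of $(0,\infty)$, including the empty set. Its Borel structure is generated by the events that a given interval is missed. Put $X_t=\{Z\in X:Z\subset(0,t)\}$. For a finite word $\mathbf w$ in the types, let $\mu_{\mathbf w}$ be the law of the following set: starting from $0$, lay down independent clusters of the types listed in $\mathbf w$, each preceded by an independent exponential spacing of mean one. The empty word gives the empty set. Let $\mu$ be a convex combination of all the $\mu_{\mathbf w}$ with strictly positive coefficients.

A refinement of $\mathbf w$ is obtained by repeatedly replacing letters by their lists of children. A sample from $\mu_{\mathbf w}$ decomposes into spacings and clusters along any refinement $\mathbf w'$. Their joint law is absolutely continuous with respect to the one defining $\mu_{\mathbf w'}$, since the only difference is that finitely many spacings are uniform instead of exponential.

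\begin{lem}\label{factor}
For $t>0$ the injection $(Z,Z')\mapsto Z\cup(t+Z')$ of $X_t\times X$ into $X$ carries $\mu|_{X_t}\times\mu$ to a measure equivalent to $\mu$. There is a Borel function $m:X\to\Gamma_+$ which equals the sum of the letters of $\mathbf w$ almost surely under each $\mu_{\mathbf w}$. It satisfies $m(Z\cup(t+Z'))=m(Z)+m(Z')$ almost everywhere, and on each $X_t$ it takes every value in $\Gamma_+$ with positive measure.
\end{lem}
\begin{proof}
By the lack of memory of the exponential law, the image of $\mu_{\mathbf v}|_{X_t}\times\mu_{\mathbf w}$ is equivalent to the part of $\mu_{\mathbf{vw}}$ in which $t$ lies after the clusters of $\mathbf v$ and before those of $\mathbf w$. So the image measure is absolutely continuous with respect to $\mu$.

Conversely, under $\mu_{\mathbf w}$ we have $t\notin Z$ almost surely, because $Z$ is Lebesgue null and the first spacing has a density. Then, for a sufficiently deep refinement, $t$ lies outside the convex hulls of all the clusters. There are countably many refinements, so the preceding remarks show that $\mu_{\mathbf w}$ is absolutely continuous with respect to the image measure.

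Let $n_v(Z)$ be the number of bounded components of $\mathbb R\setminus Z$ with length in $J_v$. Almost surely under $\mu_{\mathbf w}$, for all large $n$ the spacings exceed $\epsilon_n$. For $v\in T_n$ the number of descendants of type $v$ is then $n_v(Z)/(k(v)-1)$. So we can put
\[
m(Z)=\lim_n\sum_{v\in T_n}\frac{n_v(Z)}{k(v)-1}\,v .
\]
Additivity follows from the first paragraph. Each element of $\Gamma_+$ is the sum of a word, and for a deep refinement of that word the clusters have total diameter less than $t/2$. This gives the last assertion.
\end{proof}

Let $\HH=L^2(X,\mu)$ and $\E_t=L^2(X_t,\mu)$. The map of Lemma \ref{factor}, with the square root of its Radon--Nikodym derivative, gives unitary identifications
\[
\E_t\otimes\HH=\HH,\qquad\E_t\otimes\E_s=\E_{t+s}.
\]
They are associative by the chain rule. Define $\alpha^\Gamma_t(A)=I\otimes A$.

Let $\Omega$ be the normalized indicator function of $\{\emptyset\}$, and let $U_tf=\Omega\otimes f$. These isometries intertwine $\alpha^\Gamma$. For nonempty $Z$, the point $\min Z$ is exponentially distributed and independent of the shape $Z-\min Z$. So $U$ is the direct sum of the identity on $\mathbb C\Omega$ and a multiple of the shift, and it is strongly continuous. Therefore
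\[
\alpha^\Gamma_t(A)f-Af=\alpha^\Gamma_t(A)(f-U_tf)+(U_t-I)Af\to0\qquad(t\to0),
\]
and $\alpha^\Gamma$ is an $E_0$-semigroup.

\begin{thm}\label{cocycles}
The semigroup $\alpha^\Gamma$ is of type II$_0$. Its local cocycles are exactly the multiplication operators
\[
C(t)=e^{zt}\,\chi\bigl(m(Z\cap(0,t))\bigr),
\]
where $z\in\mathbb C$ and $\chi:\Gamma_+\to\mathbb C$ satisfies $\chi(0)=1$, $\chi(x+x')=\chi(x)\chi(x')$ and $|\chi|\le1$.
\end{thm}
\begin{proof}
The first step is a standard argument \cite{T,L}. Suppose $f_t\in\E_t$ satisfy $f_{t+s}=f_t\otimes f_s$ and $(\Omega,f_t)\ne0$. Put $p=|(\Omega,f_t)|^2/\|f_t\|^2$ and divide $(0,t)$ into $n$ equal intervals. Under the probability measure $\|f_t\|^{-2}|f_t|^2\mu$, each interval is missed with probability $p^{1/n}$. The expected number of intervals met is $n(1-p^{1/n})\le-\log p$. By Fatou's lemma $Z$ is almost surely finite, hence empty, so $f_t\in\mathbb C\Omega$.

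Any unit has the form $V_tf=f_t\otimes f$. Here $(\Omega,f_t)I=U_t^*V_t$ is continuous and multiplicative, so it never vanishes. Thus there is only one unit up to scalars. As $\dim\E_t>1$, the type is II$_0$.

A local cocycle has the form $C_t\otimes I$ with $C_{t+s}=C_t\otimes C_s$, and $(\Omega,C_t\Omega)=e^{zt}$ for some $z$. We may assume $z=0$. The first step gives $C_t\Omega=C_t^*\Omega=\Omega$. So $C_t$ commutes with the projections $I\otimes\Omega\Omega^*\otimes I$, which are the indicators of the events that a subinterval of $(0,t)$ is missed. These generate the maximal abelian algebra $L^\infty(X_t,\mu)$. Hence the $C_t$ are multiplications by the restrictions of a single function $c$ on $X$, with $c(\emptyset)=1$ and
\[
c(Z\cup(t+Z'))=c(Z)c(Z')\quad\text{almost everywhere, for each }t .
\]
Taking $Z=\emptyset$ and using Fubini's theorem, we may assume that $c$ depends only on the shape of a set. Cutting at rational points then shows that, almost surely under $\mu_{\mathbf w}$, $c(Z)$ is the product of the values of $c$ on the clusters.

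By absolute continuity, the value of $c$ on a cluster of type $v$ is almost surely the product of its values on the subclusters of level $n$, for every large $n$. It is therefore a tail function of the independent gap lengths. By Kolmogorov's zero-one law it is almost surely a constant $\chi(v)$, and $\chi(v)=\prod_i\chi(v_i)$. Thus $\chi$ extends to a homomorphism on $\Gamma_+$, and $c=\chi\circ m$. Since $C_t$ is bounded, Lemma \ref{factor} shows that $\chi$ is bounded, so $|\chi|\le1$.

Conversely, each such $\chi$ defines a local cocycle, by the additivity of $m$. It is strongly continuous because a given point $t$ almost surely has a neighborhood disjoint from $Z$.
\end{proof}

\begin{thm}\label{counter}
Suppose $\Gamma$ is a countable dense subgroup of $\mathbb R$. Then $\alpha^\Gamma$ is a $q$-pure $E_0$-semigroup of type II$_0$ with gauge group $\mathbb R\times\widehat\Gamma$, where $\Gamma$ is given the discrete topology. It is not cocycle conjugate to the semigroup induced by any unital $q$-weight map of finite range rank. If $\alpha^\Gamma$ and $\alpha^{\Gamma'}$ are cocycle conjugate, then $\Gamma'=s\Gamma$ for some $s>0$.

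Consequently there is a continuum of mutually non cocycle conjugate unital $q$-pure $q$-weight maps of index zero, none of which is cocycle conjugate to a map of range rank one.
\end{thm}
\begin{proof}
The unitary local cocycles are those with $z\in i\mathbb R$ and $\chi\in\widehat\Gamma$. The positive ones of norm one are those with $z=0$ and $0\le\chi\le1$. In the second case $-\log\chi$ is additive and nondecreasing on $\Gamma_+$. By the Archimedean property, $\chi(x)=e^{-sx}$ for $x>0$, with some $s\in[0,\infty]$. These cocycles are totally ordered, so $\alpha^\Gamma$ is $q$-pure.

For $0<s<\infty$ the set of eigenvalues of $C(t)$ is $e^{-s\Gamma_+}$. A cocycle conjugacy matches the local cocycles by a unitary equivalence at each time, so it forces $\Gamma'$ to be a multiple of $\Gamma$. The groups $\mathbb Z+x\mathbb Z$ with $x$ irrational give a continuum of classes.

Suppose $\alpha^\Gamma$ is cocycle conjugate to the semigroup $\alpha$ induced by a map $\omega$ of finite range rank. Then $\omega$ has index zero, and it is $q$-pure by Theorem \ref{powers}(iv). By Theorem \ref{pure} we may assume that $\omega=\vartheta(\cdot)I$, presented with $\A=\mathbb C$ and $\psi=\iota$. In the proof of Theorem \ref{suff} take
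\[
\omega^1=\omega^2=\omega,\qquad h^i=0,\qquad r^i=0,\qquad y^1=\tfrac12+in,\qquad y^2=\tfrac12 .
\]
This shows that $(1+in)^{-1}\omega$ is a hyper maximal $q$-corner from $\omega$ to $\omega$ for every integer $n$. (For $K=\mathbb C$ these corners appear in \cite{APP}.) By Theorem \ref{powers}(iv) there are unitary flow cocycles $C^n$ with
\[
\int_0^\infty e^{-t}\,W^*C^n(t)\alpha_t(WAW^*)W\,dt=\bar A+(1+in)^{-1}\Lambda(\omega(\bar A)).
\]
They fix every unit, so they correspond to cocycles of $\alpha^\Gamma$ with $z=0$ and $\chi_n\in\widehat\Gamma$. A subsequence of the $\chi_n$ converges pointwise to a character. Along it, $C^n(t)$ converges strongly for every $t$, and the limit is a unitary flow cocycle. By dominated convergence the corresponding hyper maximal $q$-corner is zero. But the zero corner is not hyper maximal, since $0$ is a $q$-subordinate of $\omega\oplus\omega$. This is a contradiction.

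The last assertion now follows from Theorem \ref{powers}(ii)--(iv).
\end{proof}

To summarize, the $E_0$-semigroups that come from $q$-weight maps of finite range rank, and so all those that come from $CP$-flows over finite dimensional spaces, are classified by the index and the boundary graph. The $q$-pure ones among them reduce to range rank one, and this reduction fails in general. We have not classified all $q$-pure $E_0$-semigroups. Theorem \ref{counter} shows that a complete invariant for them must at least distinguish the countable dense subgroups of $\mathbb R$ up to scaling.

\begin{thebibliography}{99}

\bibitem{APP} A. Alevras, R. T. Powers and G. L. Price, \emph{Cocycles for one-parameter flows of $B(H)$}, J. Funct. Anal. 230 (2006), 1--64.

\bibitem{Arv69} W. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. 123 (1969), 141--224.

\bibitem{Arv} W. Arveson, \emph{Noncommutative Dynamics and $E$-Semigroups}, Springer, 2003.

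\bibitem{BM} B. V. R. Bhat and M. Mukherjee, \emph{Inclusion systems and amalgamated products of product systems}, arXiv:0907.0095.

\bibitem{CE} M.-D. Choi and E. G. Effros, \emph{Injectivity and operator spaces}, J. Funct. Anal. 24 (1977), 156--209.

\bibitem{Ch} K. L. Chung, \emph{On the boundary theory for Markov chains}, Acta Math. 110 (1963), 19--77.

\bibitem{El} G. A. Elliott, \emph{On totally ordered groups, and $K_0$}, Lecture Notes in Math. 734, Springer, 1979, 1--49.

\bibitem{J} C. Jankowski, \emph{A family of non-cocycle conjugate $E_0$-semigroups obtained from boundary weight doubles}, J. Operator Theory 69 (2013), 233--256.

\bibitem{JM} C. Jankowski and D. Markiewicz, \emph{Gauge groups of $E_0$-semigroups obtained from Powers weights}, arXiv:1102.5671.

\bibitem{JMP1} C. Jankowski, D. Markiewicz and R. T. Powers, \emph{$E_0$-semigroups of type II$_0$ and $q$-purity: boundary weight maps of range rank one and two}, J. Funct. Anal. 262 (2012), 3006--3061.

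\bibitem{JMP} C. Jankowski, D. Markiewicz and R. T. Powers, \emph{Classification of $q$-pure $q$-weight maps over finite dimensional Hilbert spaces}, arXiv:1807.09824.

\bibitem{L} V. Liebscher, \emph{Random sets and invariants for (type II) continuous tensor product systems of Hilbert spaces}, Mem. Amer. Math. Soc. 199 (2009), no. 930.

\bibitem{L2} V. Liebscher, \emph{The relation of spatial and tensor product of Arveson systems: the random set point of view}, arXiv:1409.2801.

\bibitem{P} R. T. Powers, \emph{Continuous spatial semigroups of completely positive maps of $B(H)$}, New York J. Math. 9 (2003), 165--269.

\bibitem{P2} R. T. Powers, \emph{Construction of $E_0$-semigroups of $B(H)$ from $CP$-flows}, Contemp. Math. 335 (2003), 57--97.

\bibitem{S} M. Skeide, \emph{The Powers sum of spatial CPD-semigroups and CP-semigroups}, Banach Center Publ. 89 (2010), 247--263.

\bibitem{T} B. Tsirelson, \emph{Non-isomorphic product systems}, Contemp. Math. 335 (2003), 273--328.

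\bibitem{T2} B. Tsirelson, \emph{On automorphisms of type II Arveson systems (probabilistic approach)}, New York J. Math. 14 (2008), 539--576.

\end{thebibliography}
\end{document}
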